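\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\hb}{\widehat b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
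\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Minimal solutions of master equations\\ by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mou and Zhang proved that an extended mean field game with order-preserving data has a minimal and a maximal equilibrium, and that the corresponding value functions are the extremal weak-viscosity solutions of the master equation. We give a shorter and more elementary proof under the same assumptions. It rests on one inequality, which compares the gradient of the value function at a point $x$ with a supersolution at any point $y\succeq x$, and which follows from the first-order conditions at a constrained maximum. Monotonicity in space, monotonicity and continuity in the measure flow, and the comparison principle are all special cases of it. The proof uses no backward SDEs, no equation for the Hessian, and no comparison theorem from the theory of viscosity solutions.
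\end{abstract}

\noindent{\bf Keywords.} Extended mean field games, master equation, stochastic order, maximum principle, weak-viscosity solution.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35Q89, 49N80, 35B50, 35D40, 91A16

\section{Introduction}

For an initial law $\mu\in\cP_2(\R^d)$, the extended mean field game system reads
\begin{equation}\label{system}
\begin{aligned}
&\pa_t\nu-\tfrac12\Delta\nu+\dv\big(\nu\,\hb(x,\pa_xv,\nu_t)\big)=0, &&\nu_0=\mu,\\
&\pa_tv+\tfrac12\Delta v+H(x,\pa_xv,\nu_t)=0, &&v(T,x)=G(x,\nu_T).
\end{aligned}
\end{equation}
A function $V$ that decouples it, so that $v(t,x)=V(t,x,\nu_t)$, formally solves the master equation \eqref{master}. The choice $\hb=\pa_pH$ gives the mean field games of Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}. Systems with a general $\hb$ go back to Lions-Souganidis \cite{LSo}.

Global classical solutions of master equations are usually obtained under conditions that make the mean field equilibrium (MFE) unique; see for instance \cite{CDLL,GMMZ}. When there are several MFEs, one can try to order them instead. Dianetti-Ferrari-Fischer-Nendel \cite{DFFN1,DFFN2} and Dianetti \cite{Di} constructed minimal and maximal MFEs of submodular games by means of Tarski's theorem \cite{Ta} and monotone iteration. Mou-Zhang \cite{MZ} carried this out for \eqref{system} and took it to the level of the master equation. They showed that the value function $\ul V$ of the minimal MFE, though discontinuous in general, is a weak-viscosity solution, and that $\pa_x\ul V\preceq\pa_xV$ for every weak-viscosity supersolution $V$. The purpose of this paper is to simplify the proof of their theorem.

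The difficulty lies in the order properties of $u^\nu:=\pa_xv$ for a given flow $\nu$. In \cite{MZ} these are obtained by four separate arguments:
\begin{itemize}
\item[(a)] monotonicity in $x$, from a $d^2$-dimensional system of backward SDEs for the Hessian of $v$ and a comparison theorem for such systems;
\item[(b)] monotonicity in $\nu$, from a second system of backward SDEs, whose signs depend on (a);
\item[(c)] continuity in $\nu$, from stability estimates for backward SDEs;
\item[(d)] comparison with viscosity semi-solutions, from a sequence of decoupled equations, each of which needs its own version of (a) and the scalar viscosity comparison theorem.
\end{itemize}
The maximum principle of Lions-Seeger \cite{LSe} for cooperative systems offers a PDE route to properties of this kind. As applied to a closely related parabolic system by Daudin-Jackson-Seeger \cite[Section 3]{DJS}, it also proceeds in stages: one differentiates the system to find the signs of the derivatives, and then uses these signs to compare solutions.

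We replace (a)--(d) by a single statement, Proposition \ref{prop-two}. Apart from an error term that yields (c), it says that
\begin{equation}\label{key}
u^\nu(t,x)\preceq w(t,y)\qquad\text{whenever $x\preceq y$, $\nu\preceq\nu'$, and $w$ is a supersolution for $\nu'$.}
\end{equation}
To prove it we maximize $u^{\nu,i}(t,x)-w^i(t,y)$, suitably penalized, over the pairs $x\preceq y$. At the maximum, the Lagrange multiplier $q$ of the constraint satisfies $q\succeq0$, and $q_j=0$ unless $x_j=y_j$. The first fact supplies the sign for which (a) was needed. The second means that only off-diagonal monotonicity of $\pa_pH$ in $x$ is needed, which is what is assumed. Since $u^\nu$ is a classical solution, it serves as the test function for $w$.

The rest of the proof also becomes shorter. We construct the minimal MFE by the iteration of \cite{DFFN1,MZ}, and record, as in Tarski's theorem, that it lies below every flow which the Nash field pushes down. The flow property and the minimality of $\ul V$, which are proved in \cite{MZ} by returning to the iteration, then take a few lines each. We also derive the required regularity of $v$ directly from the heat kernel, so that no result of \cite{MZ} is used.

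The tools have familiar origins. Doubling the variables is the basic device of viscosity theory \cite{CIL}, and two-point maximum principles were used to prove shape and regularity properties by Korevaar \cite{Ko} and Ishii-Lions \cite{IL}. Maximizing over the component is standard for monotone systems \cite{IK}. The off-diagonal condition is that of Kamke \cite{Ka}; see Herbst-Pitt \cite{HP} for its role in order-preserving diffusions. Our contribution is to combine these into \eqref{key} and to derive the whole theorem from it.

Section \ref{sec-setting} contains the setting, the results and the assumptions. Section \ref{sec-pde} proves \eqref{key}. Section \ref{sec-mfe} constructs the minimal MFE, Section \ref{sec-value} studies its value function, and Section \ref{sec-master} treats the master equation. Section \ref{sec-max} deduces the maximal case. The variants stated without proof in \cite[Sections 7.2, 7.3]{MZ}, for other sign conditions and for common noise, are not considered here.

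\section{The setting and the main results}\label{sec-setting}

Fix $T>0$ and a filtered probability space carrying a $d$-dimensional Brownian motion $B$, with $\cF_0$ atomless. Put $B^{t_0}_t:=B_{t\vee t_0}-B_{t_0}$, and write $\cL_\xi$ for the law of $\xi$. The space $\cP_2=\cP_2(\R^d)$ has the Wasserstein distance $W_2$, and $\cN:=C([0,T];\cP_2)$ has the uniform distance. A flow given on $[t_0,T]$ is extended to $[0,t_0]$ as a constant. We write $\|\cdot\|$ for the supremum norm, $\Lip$ for the Lipschitz constant in $x$, and $\one:=(1,\dots,1)$.

For vectors, $x\preceq y$ means $x_i\le y_i$ for all $i$, and $x\vee y$ and $x^+$ are taken coordinatewise. For measures, $\mu\preceq\mu'$ means that $\xi\preceq\xi'$ a.s.\ for some $\xi,\xi'$ with laws $\mu,\mu'$. This is a partial order: it is transitive because couplings can be glued, and antisymmetric because ordered variables with equal means coincide. Flows and processes are compared time by time. The word ``increasing'' refers to these orders and is meant in the weak sense.

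\subsection{The extended mean field game}

For $\nu\in\cN$, let $v(\nu;\cdot,\cdot)$ be the classical solution of
\begin{equation}\label{HJ}
\pa_tv+\tfrac12\Delta v+H(x,\pa_xv,\nu_t)=0,\qquad v(T,x)=G(x,\nu_T),
\end{equation}
given by Lemma \ref{lem-reg}. Here a classical solution is continuous up to $t=T$, is of class $C^{1,2}$ for $t<T$, and has a bounded spatial gradient. Set
\[
u^\nu(t,x):=\pa_xv(\nu;t,x),\qquad \beta^\nu(t,x):=\hb\big(x,u^\nu(t,x),\nu_t\big).
\]
The drift $\beta^\nu$ is bounded and Lipschitz in $x$. For an $\cF_{t_0}$-measurable $\xi$ with law $\mu\in\cP_2$, let $X=X^{t_0,\xi,\nu}$ solve
\begin{equation}\label{SDE}
X_t=\xi+\int_{t_0}^{t\vee t_0}\beta^\nu(s,X_s)\,ds+B^{t_0}_t,\qquad 0\le t\le T.
\end{equation}
The \emph{Nash field} is $\Phi(t_0,\mu,\nu):=(\cL_{X_t})_{0\le t\le T}\in\cN$. It depends on $\nu$ only through its restriction to $[t_0,T]$, and uniqueness for \eqref{SDE} gives
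\begin{equation}\label{restart}
\Phi(t_0,\mu,\nu)_t=\Phi\big(t_1,\Phi(t_0,\mu,\nu)_{t_1},\nu\big)_t,\qquad t_0\le t_1\le t\le T.
\end{equation}

\begin{defn}
A flow $\nu$ is an MFE at $(t_0,\mu)$ if $\Phi(t_0,\mu,\nu)=\nu$ on $[t_0,T]$.
\end{defn}

\subsection{The master equation}

The master equation associated with \eqref{system} is
\begin{equation}\label{master}
\begin{gathered}
\pa_tV+\tfrac12\Delta_xV+H(x,\pa_xV,\mu)+\mathcal MV=0,\qquad V(T,x,\mu)=G(x,\mu),\\
\mathcal MV:=\int_{\R^d}\Big[\tfrac12\tr\pa_{\tilde x}\pa_\mu V(t,x,\mu,\tilde x)+\pa_\mu V(t,x,\mu,\tilde x)\cdot\hb\big(\tilde x,\pa_xV(t,\tilde x,\mu),\mu\big)\Big]\mu(d\tilde x).
\end{gathered}
\end{equation}
It will be understood in the weak-viscosity sense of \cite{MZ}, recalled in Definition \ref{def-weak}, which involves no derivatives in $\mu$.

\subsection{The main results}

Under the assumptions below we prove the two main theorems of \cite{MZ}, numbered 4.2 and 6.7 in the arXiv version.
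\begin{itemize}
\item At each $(t,\mu)$ there is an MFE $\ul\nu^{t,\mu}$ that lies below all others, and it is the limit of an increasing Picard iteration (Theorem \ref{thm-mfe}).
\item The function $\ul V(t,x,\mu):=v(\ul\nu^{t,\mu};t,x)$ is a weak-viscosity solution of \eqref{master}, and $\pa_x\ul V\preceq\pa_xV$ for every weak-viscosity supersolution $V$ (Theorem \ref{thm-master}).
\end{itemize}
The flow property, the semicontinuity of $\pa_x\ul V$, and the maximal counterparts are proved as well.

\subsection{The assumptions}

The following two assumptions are in force throughout. They are Assumptions 2.6--2.8 of \cite{MZ}, except that we do not need the uniform continuity of the second derivatives required there.

\begin{assum}\label{ass-reg}
(i) $G$ and $H$ are continuous. For each $\mu$, $G(\cdot,\mu)$ and $H(\cdot,\cdot,\mu)$ are $C^2$, and $\hb(\cdot,\cdot,\mu)$ is $C^1$.

(ii) There are constants $L_0$ and $L(R)$, $R>0$, such that for all $x,p,\mu$,
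\begin{gather*}
|\pa_xG|,\ |\pa_{xx}G|\le L_0,\qquad |\pa_xH|\le L_0(1+|p|),\\
|\pa_pH|,\ |\pa_{xx}H|,\ |\pa_{xp}H|,\ |\pa_{pp}H|,\ |\hb|,\ |\pa_x\hb|,\ |\pa_p\hb|\le L(R)\quad\text{if }|p|\le R.
\end{gather*}

(iii) For each $R$ and each compact $K\subset\cP_2$, the functions $\pa_xG,\pa_xH,\pa_pH,\hb$ are uniformly continuous in $\mu\in K$, uniformly over $x\in\R^d$ and $|p|\le R$.
\end{assum}

\begin{assum}\label{ass-mon}
The functions $\pa_xG$ and $\pa_xH$ are increasing in $(x,\mu)$, and $\pa_pH$ and $\hb$ are increasing in $(p,\mu)$. Moreover, $\pa_{x_ip_j}H\ge0$ and $\pa_{x_j}\hb^i\ge0$ for $i\ne j$.
\end{assum}

\subsection{Some preliminary results}

Let $P_r\phi(x):=\E\,\phi(x+B_r)$. We use the elementary facts
\begin{equation}\label{heat}
\|\pa_xP_r\phi\|\le r^{-1/2}\|\phi\|,\qquad \|\pa_{xx}P_r\phi\|\le c_d\,r^{-1}\|\phi\|,\qquad \int_0^\infty r^{-1/2}e^{-\lambda r}dr=\sqrt{\pi/\lambda},
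\end{equation}
and the classical Duhamel formula for the heat equation \cite[Chapter 1]{Fr}:
\begin{itemize}
\item[(D)] Let $\phi$ on $\R^d$ and $F$ on $[0,T)\times\R^d$ be continuous and bounded by $C(1+|x|)$. Suppose that $F$ is H\"older continuous in $x$, uniformly on $[0,T']\times\R^d$ for each $T'<T$. Then $W(t):=P_{T-t}\phi+\int_t^TP_{s-t}F(s)\,ds$ is continuous up to $T$, is $C^{1,2}$ for $t<T$, and satisfies $\pa_tW+\frac12\Delta W+F=0$.
\end{itemize}

By a weak solution of the Fokker-Planck equation with a bounded Borel drift $\beta$ we mean a flow $\nu\in C([t_0,T];\cP_2)$ with $\pa_t\nu-\frac12\Delta\nu+\dv(\nu\beta)=0$ in distributions. By a cutoff, test functions in $C^{1,2}_b$ are then admissible. Both parts of the next lemma are standard.

\begin{lem}\label{lem-sde}
Let $\beta,\beta'$ be bounded Borel drifts on $[t_0,T]\times\R^d$, uniformly Lipschitz in $x$. Let $X,X'$ solve \eqref{SDE} with these drifts and with initial values $\xi,\xi'$.

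(i) Suppose that $\xi\preceq\xi'$, and that $\beta^i(t,x)\le\beta'^i(t,y)$ whenever $x\preceq y$ and $x_i=y_i$. Then $X\preceq X'$.

(ii) The flow $\cL_X$ is the only weak solution of the Fokker-Planck equation with drift $\beta$ and initial law $\cL_\xi$.
\end{lem}

\begin{proof}
(i) The paths of $D:=X-X'$ are Lipschitz. When $D^i_t>0$, the vectors $X_t\preceq X_t\vee X'_t$ have the same $i$-th coordinate, so
\[
\beta^i(t,X_t)\le\beta'^i(t,X_t\vee X_t')\le\beta'^i(t,X'_t)+C|D_t^+|.
\]
Hence $\frac{d}{dt}|D^+_t|^2\le C'|D^+_t|^2$ a.e., and $D^+\equiv0$.

(ii) By It\^o's formula $\cL_X$ is a solution. Let $\sigma$ be the difference of two solutions. Testing with $(s,x)\mapsto P_{t-s}\phi(x)$ for $\phi\in C_c^\infty$ and using \eqref{heat}, we get
\[
\|\sigma_t\|_{TV}\le\|\beta\|\int_{t_0}^t(t-s)^{-1/2}\|\sigma_s\|_{TV}\,ds.
\]
So the finite number $M:=\sup_te^{-\lambda t}\|\sigma_t\|_{TV}$ satisfies $M\le\|\beta\|\sqrt{\pi/\lambda}\,M$. For large $\lambda$ this forces $M=0$.
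\end{proof}

\section{The PDE \texorpdfstring{\eqref{HJ}}{(2.1)}}\label{sec-pde}

Differentiating \eqref{HJ} in $x$ gives the system
\begin{equation}\label{grad}
\pa_tu^i+\tfrac12\Delta u^i+\pa_{x_i}H(x,u,\nu_t)+\pa_pH(x,u,\nu_t)\cdot\pa_xu^i=0,\qquad u(T,x)=\pa_xG(x,\nu_T),
\end{equation}
where $i=1,\dots,d$. The following lemma is routine and does not use Assumption \ref{ass-mon}.

\begin{lem}\label{lem-reg}
For each $\nu\in\cN$, equation \eqref{HJ} has a classical solution $v$, which is unique on every interval $[t_0,T]$. Its gradient $u^\nu$ is a classical solution of \eqref{grad}. Moreover $|u^\nu|\le C_1$ and $\Lip u^\nu(t)\le C_2$, with $C_1,C_2$ independent of $\nu$.
\end{lem}

\begin{proof}
\emph{Step 1: a truncated equation.} Let $C_1:=(1+L_0)e^{L_0T}$. Choose $\chi\in C_c^\infty(\R^d;\R^d)$ with $|\chi(p)|\le|p|$ everywhere and $\chi(p)=p$ for $|p|\le C_1$. Put $f(t,x,p):=H(x,\chi(p),\nu_t)$ and $g:=G(\cdot,\nu_T)$. The first and second derivatives of $f$ in $(x,p)$ are bounded by some $\Lambda$ independent of $\nu$, and the first derivatives are continuous in $(t,x,p)$. Fix $\lambda$ with $\Lambda\sqrt{\pi/\lambda}\le\frac12$.

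Let $\cU$ be the set of bounded continuous $u:[0,T]\times\R^d\to\R^d$ with $\Lip u(t)\le(2L_0+1)e^{\lambda(T-t)}$. For $u\in\cU$ define
\[
F_u(t,x):=f(t,x,u(t,x)),\qquad Su(t):=P_{T-t}g+\int_t^TP_{s-t}F_u(s)\,ds,\qquad \Gamma u:=\pa_xSu.
\]
Since $\Lip F_u(s)\le\Lambda(2L_0+2)e^{\lambda(T-s)}$, the function $\Gamma u$ is bounded and continuous. By \eqref{heat},
\begin{align*}
\Lip\Gamma u(t)&\le L_0+\int_t^T\frac{\Lip F_u(s)}{\sqrt{s-t}}\,ds\le(2L_0+1)e^{\lambda(T-t)},\\
\|\Gamma u(t)-\Gamma u'(t)\|&\le\Lambda\int_t^T\frac{\|u(s)-u'(s)\|}{\sqrt{s-t}}\,ds\le\tfrac12e^{\lambda(T-t)}\sup_{s\ge t}e^{-\lambda(T-s)}\|u(s)-u'(s)\|.
\end{align*}
Thus $\Gamma$ is a contraction of $\cU$ in a weighted supremum norm. Let $u$ be its fixed point, and put $v:=Su$ and $C_2:=(2L_0+1)e^{\lambda T}$. By (D), $v$ is a classical solution of \eqref{HJ} with $f$ in place of $H$, and $\pa_xv=u$.

\emph{Step 2: the equation for $u$.} The function $\pa_{x_i}F_u=\pa_{x_i}f+\pa_pf\cdot\pa_xu^i$ is bounded and continuous for $t<T$, and
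\[
u^i(t)=P_{T-t}\pa_{x_i}g+\int_t^TP_{s-t}\pa_{x_i}F_u(s)\,ds.
\]
Interpolating in \eqref{heat}, the $\frac12$-H\"older seminorm of $\pa_xP_r\phi$ is at most $Cr^{-3/4}\|\phi\|$, which is integrable at $r=0$. So $\pa_xu^i$, and with it $\pa_{x_i}F_u$, is H\"older continuous in $x$, uniformly for $t$ away from $T$. By (D) again, $u$ is a classical solution of \eqref{grad} with $f$ in place of $H$.

\emph{Step 3: removing the truncation.} Let $dY_s=\pa_pf(s,Y_s,u(s,Y_s))\,ds+dB_s$ with $Y_t=x$. It\^o's formula gives
\[
u(t,x)=\E\Big[\pa_xg(Y_T)+\int_t^T\pa_xf\big(s,Y_s,u(s,Y_s)\big)ds\Big],
\]
so $\|u(t)\|\le L_0+L_0\int_t^T(1+\|u(s)\|)\,ds$. By Gronwall's lemma $|u|<C_1$, and the truncation is inactive.

Finally, if $v'$ is another classical solution on $[t_0,T]$, It\^o's formula gives
\[
(v-v')(t)=\int_t^TP_{s-t}\big[H(\cdot,\pa_xv(s),\nu_s)-H(\cdot,\pa_xv'(s),\nu_s)\big]ds.
\]
The contraction estimate of Step 1, with larger $\Lambda$ and $\lambda$, yields $\pa_xv=\pa_xv'$, and then $v=v'$.
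\end{proof}

\begin{defn}\label{def-visc}
A bounded function $w:[t_0,T]\times\R^d\to\R^d$ with lower semicontinuous components is a (viscosity) \emph{supersolution for $\nu$} if $w(T,\cdot)\succeq\pa_xG(\cdot,\nu_T)$ and
\[
\big(\pa_t\varphi+\tfrac12\Delta\varphi\big)(t,y)+\pa_{x_i}H\big(y,w(t,y),\nu_t\big)+\pa_pH\big(y,w(t,y),\nu_t\big)\cdot\pa_x\varphi(t,y)\le0
\]
whenever $\varphi\in C^{1,2}$ and $w^i-\varphi$ has a local minimum at $(t,y)$ relative to $[t_0,T)\times\R^d$. Subsolutions are defined symmetrically, and a solution is a function that is both.
\end{defn}

Thus each $w^i$ is a supersolution of its own equation in the usual sense \cite{CIL}, with the other components frozen, as in \cite[Definition 6.1]{MZ}. By Lemma \ref{lem-reg}, $u^\nu$ is a solution for $\nu$. We now come to the main step.

\begin{prop}[Two-point comparison]\label{prop-two}
Let $\nu,\nu'\in\cN$ and $\delta\ge0$ be such that, for $t\in[t_0,T]$, $x\in\R^d$ and $|p|\le C_1$,
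\begin{equation}\label{delta}
A(x,p,\nu_t)\preceq A(x,p,\nu'_t)+\delta\one\qquad\text{for each }A\in\{\pa_xG,\ \pa_xH,\ \pa_pH\}.
\end{equation}
Let $w$ be a supersolution for $\nu'$ on $[t_0,T]$, and let $R\ge\max(C_1,\|w\|)$. Then
\[
u^\nu(t,x)\preceq w(t,y)+\delta e^{\lambda(T-t)}\one\qquad\text{for all }t\in[t_0,T]\text{ and }x\preceq y,
\]
where $\lambda>0$ depends only on $d$, $R$, $C_2$ and $L:=L(2R)$.
\end{prop}

\begin{proof}
Write $u:=u^\nu$ and $\jp{x}:=\sqrt{1+|x|^2}$, so that $|\pa_x\jp x|\le1$ and $\Delta\jp x\le d$. Suppose the conclusion fails for some $\lambda>0$. Then, for small $\e>0$, the function
\[
\Psi(i,t,x,y):=e^{-\lambda(T-t)}\big[u^i(t,x)-w^i(t,y)\big]-\e\jp x-\e\jp y
\]
has supremum $M>\delta$ over $1\le i\le d$, $t\in[t_0,T]$ and $x\preceq y$. As $\Psi$ is upper semicontinuous and $u,w$ are bounded, $M$ is attained at some $(i,t,x,y)$. Put
\[
p:=u(t,x),\qquad p':=w(t,y),\qquad m:=p_i-p_i',\qquad \eta:=\e e^{\lambda(T-t)}.
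\]
Then $m=e^{\lambda(T-t)}M+\eta\jp x+\eta\jp y$, so $\max(\delta,\eta)<m\le2R$. Also $t<T$, since $t=T$ would give $m\le\pa_{x_i}G(x,\nu_T)-\pa_{x_i}G(y,\nu'_T)\le\delta$. We vary the maximum point in three ways.

\emph{Varying $i$} gives $p-p'\preceq m\one$, and hence $|p\vee p'-p'|\le\sqrt d\,m$.

\emph{Varying $x$} within $\{x\preceq y\}$ shows that $q:=\pa_xu^i(t,x)-\eta\,\pa_x\jp x$ satisfies
\begin{equation}\label{slack}
q\succeq0,\qquad q_j=0\ \text{ unless }\ x_j=y_j.
\end{equation}
Note that $|q|\le C_2+2R$.

\emph{Varying $(t,y)$ with $h:=y-x$ fixed} shows that
\[
\varphi(s,z):=u^i(s,z-h)-e^{\lambda(T-s)}\big(M+\e\jp{z-h}+\e\jp z\big)
\]
touches $w^i$ from below at $(t,y)$. At this point,
\[
\pa_t\varphi=\pa_tu^i(t,x)+\lambda m,\qquad \pa_x\varphi=q-\eta\,\pa_y\jp y,\qquad \Delta\varphi\ge\Delta u^i(t,x)-2d\eta.
\]
Subtracting equation \eqref{grad} at $(t,x)$ from the supersolution inequality at $(t,y)$, we obtain
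\begin{equation}\label{main}
\begin{aligned}
\lambda m\le{}&\big[\pa_{x_i}H(x,p,\nu_t)-\pa_{x_i}H(y,p',\nu'_t)\big]\\
&+\sum_{j=1}^dq_j\big[\pa_{p_j}H(x,p,\nu_t)-\pa_{p_j}H(y,p',\nu'_t)\big]+(d+2L)\eta.
\end{aligned}
\end{equation}
Let $A$ be either $\pa_{x_i}H$, or $\pa_{p_j}H$ for an index $j$ with $q_j\ne0$. We claim that
\[
A(x,p,\nu_t)-\delta\ \le\ A(x,p,\nu'_t)\ \le\ A(y,p\vee p',\nu'_t)\ \le\ A(y,p',\nu'_t)+L\sqrt d\,m.
\]
The first inequality is \eqref{delta}, and the last is the Lipschitz bound in $p$. For the middle one, no coordinate decreases as we pass from $(x,p)$ to $(y,p\vee p')$. By Assumption \ref{ass-mon}, $\pa_{x_i}H$ is increasing in every coordinate except possibly $p_i$, and $p_i$ does not move because $m>0$. Likewise $\pa_{p_j}H$ is increasing in every coordinate except possibly $x_j$, and $x_j$ does not move by \eqref{slack}. This proves the claim.

Since $q\succeq0$ and $\delta,\eta<m$, inequality \eqref{main} now gives
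\[
\lambda\le(1+L\sqrt d)\big(1+\sqrt d\,(C_2+2R)\big)+d+2L.
\]
So the proposition holds for any larger $\lambda$.
\end{proof}

\begin{cor}\label{cor-u}
(i) If $\nu\preceq\nu'$ on $[t_0,T]$ and $w$ is a supersolution for $\nu'$, for instance $w=u^{\nu'}$, then $u^\nu(t,x)\preceq w(t,y)$ for all $t\in[t_0,T]$ and $x\preceq y$.

(ii) If $\nu^k\to\nu$ in $\cN$, then $u^{\nu^k}\to u^\nu$ and $\beta^{\nu^k}\to\beta^\nu$ uniformly.
\end{cor}

\begin{proof}
(i) By Assumption \ref{ass-mon}, \eqref{delta} holds with $\delta=0$.

(ii) The values of all these flows form a compact subset of $\cP_2$. By Assumption \ref{ass-reg} (iii), \eqref{delta} holds for both $(\nu,\nu^k)$ and $(\nu^k,\nu)$ with some $\delta_k\to0$. Apply the proposition both ways with $x=y$ and $R=C_1$. The convergence of the drifts then follows from the assumptions on $\hb$.
\end{proof}

\begin{rem}
The results do not depend on the convention chosen in Definition \ref{def-visc}. For continuous $w$ it is enough to test at times $t>t_0$: apply the inequality to $\varphi-\kappa/(t-t_0)$ near a strict minimum and let $\kappa\downarrow0$. If $w$ is not semicontinuous and the definition is imposed on its lower envelope $w_*$, the proof above applies to $w_*\preceq w$. In it, $p'$ may be any vector with $p'\succeq w_*(t,y)$, $p'_i=w^i_*(t,y)$ and $|p'|\le R$, so it does not matter which envelope is used for the frozen components.
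\end{rem}

\section{The minimal MFE}\label{sec-mfe}

We first pass from the gradients to the population.

\begin{prop}\label{prop-Phi}
(i) Let $\xi\preceq\xi'$, let $\nu\preceq\nu'$ on $[t_0,T]$, and let $w$ be a supersolution for $\nu'$ that is uniformly Lipschitz in $x$. If $X'$ solves \eqref{SDE} with initial value $\xi'$ and drift $\hb(x,w(t,x),\nu'_t)$, then $X^{t_0,\xi,\nu}\preceq X'$. In particular $X^{t_0,\xi,\nu}\preceq X^{t_0,\xi',\nu'}$, so $\Phi(t_0,\mu,\nu)$ is increasing in $(\mu,\nu)$.

(ii) The map $\Phi:[0,T]\times\cP_2\times\cN\to\cN$ is continuous.
\end{prop}

\begin{proof}
(i) If $x\preceq y$ and $x_i=y_i$, Corollary \ref{cor-u} (i) and Assumption \ref{ass-mon} give
\[
\hb^i\big(x,u^\nu(t,x),\nu_t\big)\le\hb^i\big(y,w(t,y),\nu_t'\big).
\]
Now apply Lemma \ref{lem-sde} (i).

(ii) The drifts $\beta^\nu$ have a common bound and a common Lipschitz constant. So Gronwall's lemma gives, for $\cF_0$-measurable $\xi,\xi'$,
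\[
\|X^{t_0,\xi,\nu}-X^{t_0',\xi',\nu'}\|\le C\big(|\xi-\xi'|+\|\beta^\nu-\beta^{\nu'}\|+|t_0-t_0'|+\|B^{t_0}-B^{t_0'}\|\big).
\]
Couple $\xi$ and $\xi'$ optimally, take $L^2$ norms, and use Corollary \ref{cor-u} (ii).
\end{proof}

Fix $(t_0,\mu)$ and an $\cF_{t_0}$-measurable $\xi$ with law $\mu$. Define
\begin{equation}\label{picard}
X^0_t:=\xi-L(C_1)(t-t_0)^+\one+B^{t_0}_t,\qquad \nu^n:=\cL_{X^n},\qquad X^{n+1}:=X^{t_0,\xi,\nu^n}.
\end{equation}
The iteration in \cite[(4.1)]{MZ} starts without the factor $t-t_0$. That factor is needed when $T-t_0>1$; otherwise the next proof works with either starting point.

\begin{thm}\label{thm-mfe}
(i) The processes $X^n$ increase to a process $\ul X$, and $\E\sup_t|X^n_t-\ul X_t|^2\to0$.

(ii) The flow $\ul\nu^{t_0,\mu}:=\cL_{\ul X}$ is an MFE at $(t_0,\mu)$.

(iii) If $\nu\in\cN$ and $\Phi(t_0,\mu,\nu)\preceq\nu$ on $[t_0,T]$, then $\ul\nu^{t_0,\mu}\preceq\nu$ on $[t_0,T]$. In particular, $\ul\nu^{t_0,\mu}$ lies below every MFE at $(t_0,\mu)$.
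\end{thm}

\begin{proof}
(i) Since $|\beta^\nu|\le L(C_1)$, we have $X^0\preceq X^{t_0,\xi,\nu}$ for every $\nu$. Hence $X^0\preceq X^1$, and by Proposition \ref{prop-Phi} (i) the whole sequence increases. The paths of $X^n-\xi-B^{t_0}$ have a common deterministic bound and Lipschitz constant. They therefore converge uniformly in $t$, and bounded convergence applies.

(ii) By (i), $\nu^n\to\ul\nu^{t_0,\mu}$ in $\cN$. Pass to the limit in $\nu^{n+1}=\Phi(t_0,\mu,\nu^n)$.

(iii) Let $X:=X^{t_0,\xi,\nu}$, so that $X^0\preceq X$. If $X^n\preceq X$, then $\nu^n\preceq\Phi(t_0,\mu,\nu)\preceq\nu$ on $[t_0,T]$, and so $X^{n+1}\preceq X$. Thus $\ul X\preceq X$, which gives the claim.
\end{proof}

\begin{prop}[Flow property]\label{prop-flow}
Let $t_0\le t_1\le T$, $\nu:=\ul\nu^{t_0,\mu}$ and $\nu':=\ul\nu^{t_1,\nu_{t_1}}$. Then $\nu=\nu'$ on $[t_1,T]$.
\end{prop}

\begin{proof}
By \eqref{restart}, $\nu$ is an MFE at $(t_1,\nu_{t_1})$, so $\nu'\preceq\nu$ on $[t_1,T]$. Let $\tilde\nu\in\cN$ equal $\nu$ up to time $t_1$ and $\nu'$ afterwards. Then $\tilde\nu\preceq\nu$, so $\gamma:=\Phi(t_0,\mu,\tilde\nu)\preceq\nu$. On $[t_1,T]$, \eqref{restart} gives
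\[
\gamma=\Phi(t_1,\gamma_{t_1},\nu')\preceq\Phi(t_1,\nu_{t_1},\nu')=\nu'.
\]
Thus $\gamma\preceq\tilde\nu$ on all of $[t_0,T]$, and Theorem \ref{thm-mfe} (iii) yields $\nu\preceq\tilde\nu$. Hence $\nu=\tilde\nu$.
\end{proof}

\section{The value function}\label{sec-value}

Recall that $\ul V(t,x,\mu):=v(\ul\nu^{t,\mu};t,x)$. Following \cite{MZ}, let $\cC^2$ be the class of functions $V$ on $[0,T]\times\R^d\times\cP_2$ with the following properties: $V$ is $C^2$ in $x$, the derivatives $\pa_xV$ and $\pa_{xx}V$ are bounded, and $t\mapsto\pa_xV(t,x,\nu_t)$ is Borel for all $x\in\R^d$ and $\nu\in\cN$.

\begin{prop}\label{prop-V}
The function $\pa_x\ul V$ is increasing in $(x,\mu)$, its components are lower semicontinuous in $(t,x,\mu)$, and $\ul V\in\cC^2$.
\end{prop}

\begin{proof}
If $\mu\preceq\mu'$, then $\Phi(t,\mu,\ul\nu^{t,\mu'})\preceq\ul\nu^{t,\mu'}$, so $\ul\nu^{t,\mu}\preceq\ul\nu^{t,\mu'}$ by Theorem \ref{thm-mfe} (iii). Monotonicity follows from Corollary \ref{cor-u} (i).

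The iterate $\nu^0$ started at $(t,\mu)$ depends continuously on $(t,\mu)$. By Proposition \ref{prop-Phi} (ii), so does each $\nu^n$. By Corollary \ref{cor-u}, the functions $(t,x,\mu)\mapsto u^{\nu^n}(t,x)$ are continuous and increase to $\pa_x\ul V$. This gives lower semicontinuity, and hence the required measurability. The regularity in $x$ comes from Lemma \ref{lem-reg}.
\end{proof}

\section{Weak-viscosity solutions}\label{sec-master}

\begin{defn}[{\cite[Definition 6.4]{MZ}}]\label{def-weak}
A function $V\in\cC^2$ is a \emph{weak-viscosity supersolution} (subsolution, solution) of \eqref{master} if for each $(t_0,\mu)$ there is a weak solution $\nu$ of
\begin{equation}\label{FP}
\pa_t\nu-\tfrac12\Delta\nu+\dv\big(\nu\,\hb(x,\pa_xV(t,x,\nu_t),\nu_t)\big)=0,\qquad\nu_{t_0}=\mu,
\end{equation}
such that $w(t,x):=\pa_xV(t,x,\nu_t)$ is a supersolution (subsolution, solution) for $\nu$ on $[t_0,T]$.
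\end{defn}

\begin{thm}\label{thm-master}
(i) $\ul V$ is a weak-viscosity solution of \eqref{master}.

(ii) Every weak-viscosity supersolution $V$ of \eqref{master} satisfies $\pa_x\ul V\preceq\pa_xV$.
\end{thm}

\begin{proof}
(i) We know that $\ul V\in\cC^2$. Given $(t_0,\mu)$, take $\nu:=\ul\nu^{t_0,\mu}$. By the flow property, $\pa_x\ul V(t,x,\nu_t)=u^\nu(t,x)$ for $t\ge t_0$, and this is a solution for $\nu$. The drift in \eqref{FP} is then $\beta^\nu$, so $\nu=\Phi(t_0,\mu,\nu)$ solves \eqref{FP} by Lemma \ref{lem-sde} (ii).

(ii) Given $(t_0,\mu)$, let $\nu$ and $w$ be as in Definition \ref{def-weak}, and let $\xi$ have law $\mu$. Since $V\in\cC^2$, the drift $\hb(x,w(t,x),\nu_t)$ is bounded, Borel, and uniformly Lipschitz in $x$. By Lemma \ref{lem-sde} (ii), $\nu$ is the flow of laws of the process $X'$ with this drift and initial value $\xi$. Proposition \ref{prop-Phi} (i), with $\nu'=\nu$, gives $X^{t_0,\xi,\nu}\preceq X'$, and so $\Phi(t_0,\mu,\nu)\preceq\nu$. By Theorem \ref{thm-mfe} (iii), $\ul\nu^{t_0,\mu}\preceq\nu$. Corollary \ref{cor-u} (i) now yields
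\[
\pa_x\ul V(t_0,x,\mu)=u^{\ul\nu^{t_0,\mu}}(t_0,x)\preceq w(t_0,x)=\pa_xV(t_0,x,\mu).\qedhere
\]
\end{proof}

\section{The maximal case}\label{sec-max}

\begin{thm}\label{thm-max}
(i) At each $(t_0,\mu)$ there is a maximal MFE $\ol\nu^{t_0,\mu}$. It is the decreasing limit of the iteration \eqref{picard} with $-L(C_1)$ replaced by $L(C_1)$, and it has the flow property.

(ii) The function $\ol V(t,x,\mu):=v(\ol\nu^{t,\mu};t,x)$ is a weak-viscosity solution of \eqref{master}. Its gradient $\pa_x\ol V$ is increasing in $(x,\mu)$ and upper semicontinuous.

(iii) Every weak-viscosity subsolution $V$ satisfies $\pa_xV\preceq\pa_x\ol V$.
\end{thm}

\begin{proof}
Let $\check\mu$ be the image of $\mu$ under $x\mapsto-x$. The reflected data
\[
G(-x,\check\mu),\qquad H(-x,-p,\check\mu),\qquad-\hb(-x,-p,\check\mu)
\]
again satisfy Assumptions \ref{ass-reg} and \ref{ass-mon}. The substitutions $(X,B)\mapsto(-X,-B)$, $w\mapsto-w(t,-x)$ and $V\mapsto V(t,-x,\check\mu)$ carry the original problem to the reflected one. They reverse the order of flows and of gradients, and they exchange subsolutions with supersolutions. Apply Sections \ref{sec-mfe}--\ref{sec-master} to the reflected data.
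\end{proof}

Consequently, if $\ul V=\ol V$, then all weak-viscosity solutions have the same gradient in $x$. This is the sense in which the solution is unique, since Definition \ref{def-weak} constrains $V$ only through $\pa_xV$.

\end{document}
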